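\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\begin{center}
{\bf Hopf Hypersurfaces of Constant Mean Curvature and Severi Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vspace{0.4cm}
\noindent{\bf Abstract.} By Kimura's theorem, a Hopf hypersurface of $\C P^n$ with constant principal curvatures is part of a homogeneous one. We show that constant mean curvature does not suffice. Every irreducible Hermitian symmetric space of rank three yields an algebraic Hopf hypersurface with constant mean curvature and nonconstant principal curvatures. Among these are the tubes of radius $\arctan\sqrt2$ over the four Severi varieties. Conversely, they are the only non-homogeneous examples with at most six distinct principal curvatures on the holomorphic distribution. In particular, constant mean curvature forces a Hopf hypersurface of $\C P^n$ to be part of a homogeneous one if and only if $n\leqslant4$. The classification is local.
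\vspace{0.3cm}\hrule\vspace{0.5cm}

\head{Introduction}

Let $M$ be a smooth connected real hypersurface, with unit normal $\xi$ and shape operator $A$, in the complex projective space $\C P^n$ $(n\geqslant2)$ of holomorphic curvature $4$. The orthogonal complement $\D$ of $J\xi$ in $TM$ is the holomorphic distribution.

\begin{definition}
$M$ is a Hopf hypersurface if $AJ\xi=\mu J\xi$ for some function $\mu$.
\end{definition}

Y. Maeda \cite{Ma} showed that $\mu$ is constant. We write $\mu=2\cot2r$ with $0<r<\pi/2$. T.E. Cecil and P.J. Ryan \cite{CR} showed that, where its focal map has constant rank, $M$ lies on the tube of radius $r$ over a complex submanifold, and that such tubes are Hopf. A.A. Borisenko \cite{Bo} proved that a compact generically immersed Hopf hypersurface is a tube over an algebraic variety, and at the same time over the dual variety. So Hopf hypersurfaces are as plentiful as complex submanifolds, and one wants to know which of them satisfy natural curvature conditions.

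R. Takagi \cite{Ta} found the homogeneous hypersurfaces of $\C P^n$. They come from the Hermitian symmetric spaces of rank two. M. Kimura \cite{Ki} proved that their open parts are the only Hopf hypersurfaces with constant principal curvatures.

The next condition to consider is constant mean curvature. V. Miquel \cite{Mi} and X. Wang \cite{Wa} characterized the geodesic spheres among compact embedded Hopf hypersurfaces of constant mean curvature that lie in a ball. In $\C P^2$, every Hopf hypersurface of constant mean curvature is part of a homogeneous one \cite{DDV}. Submanifolds whose tubes of all small radii have constant mean curvature were studied by J. Ge \cite{Ge}. This paper concerns a single hypersurface, with no global assumption:

\medskip
{\em Does a Hopf hypersurface of constant mean curvature in $\C P^n$ have constant principal curvatures?}
\medskip

The answer is no. The exceptions that we find come from the Hermitian symmetric spaces of rank three, and they occur at one radius only.

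\head{1. The main results}

Let $V$ be the tangent space of an irreducible Hermitian symmetric space of rank $\rho$, and let $K$ be the connected isotropy group. We recall the singular value decomposition in $V$ \cite{Lo}. There are orthonormal vectors $\varepsilon_1,\dots,\varepsilon_\rho$ such that each $v\in V$ is $K$-equivalent to exactly one vector $\sum\sigma_i\varepsilon_i$ with $\sigma_1\geqslant\dots\geqslant\sigma_\rho\geqslant0$. The symmetric polynomials in the $\sigma_i^2$ are real polynomials in $v$. The orbit $X_V=K[\varepsilon_1]$ is a smooth algebraic variety in $P(V)=\C P^n$, the variety of elements of rank one.

For $\rho=3$ the list is as follows.
\begin{center}
\begin{tabular}{llccc}
$V$ & $X_V$ & $n$ & $a$ & $b$\\ \hline
symmetric $3\times3$ matrices & Veronese surface & $5$ & $1$ & $0$\\
$3\times(k+1)$ matrices, $k\geqslant2$ & $\C P^2\times\C P^k$ & $3k+2$ & $2$ & $k-2$\\
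$\Lambda^2\C^6$ & $Gr(2,6)$ & $14$ & $4$ & $0$\\
$\Lambda^2\C^7$ & $Gr(2,7)$ & $20$ & $4$ & $2$\\
complex Albert algebra & complex Cayley plane & $26$ & $8$ & $0$
\end{tabular}
\end{center}
In each row $n=3a+3b+2$ and $\dim X_V=2a+b$. The four varieties with $b=0$ are the Severi varieties \cite{Za}.

\begin{theorem}\label{T1}
Let $V$ have rank three. Then
$$
M_V=\left\{[v]\in P(V):\ \sigma_1>\sigma_2>\sigma_3,\quad 3\sigma_2^2=|v|^2\right\}
$$
is a connected embedded Hopf hypersurface. It is the regular part of the tube of radius $\arctan\sqrt2$ over $X_V$. Its mean curvature is constant,
$$
\tr A=\frac{6a+1}{\sqrt2},
$$
and four of its principal curvatures are nonconstant on every open set. The closure of $M_V$ is the real algebraic hypersurface $\prod_{i=1}^3(3\sigma_i^2-|v|^2)=0$ of degree six. It is obtained by adding the orbit $\sigma_1=\sigma_2=\sigma_3$, near which $|A|\to\infty$.
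\end{theorem}

Two of the principal curvatures of $M_V$ are unbounded, and their poles cancel in the trace. A cancellation of this kind is familiar from W.-Y. Hsiang's minimal cones of traceless $3\times3$ matrices with zero determinant \cite{Hs}.

A Hopf hypersurface has two complex focal sets, which are dual to each other. The next theorem treats the general case, in which both are complex hypersurfaces.

\begin{theorem}\label{T2}
Let $M\subset\C P^n$ be a Hopf hypersurface of constant mean curvature with $\mu=2\cot2r$. Suppose that at some point neither $\cot r$ nor $-\tan r$ is a principal curvature. Then $M$ is congruent to an open part of a tube over the quadric $z_0^2+\dots+z_n^2=0$.
\end{theorem}

Takagi's hypersurfaces have at most four distinct principal curvatures on $\D$. At a general point of $M_V$ there are five if $b=0$ and six if $b>0$. Within this range there are no other examples.

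\begin{theorem}\label{T3}
Let $M\subset\C P^n$ be a Hopf hypersurface of constant mean curvature such that $A|_\D$ has at most six distinct eigenvalues at each point. Then $M$ is congruent to an open part of a homogeneous hypersurface or of one of the hypersurfaces $M_V$.
\end{theorem}

Since $\D$ has rank $2n-2$, we obtain at once:

\begin{corollary}
Let $M\subset\C P^n$ be a Hopf hypersurface of constant mean curvature which is not part of a homogeneous hypersurface. Then $n\geqslant5$, and $M$ has at least six distinct principal curvatures at a general point. Both bounds are attained. The number is exactly six if and only if $M$ lies on the tube of radius $\arctan\sqrt2$ over one of the four standard Severi varieties.
\end{corollary}

Thus $n\leqslant4$ is the largest initial range of dimensions in which the question has a positive answer. Our examples exist for $n=5,8,11,\dots$. We do not decide whether there are examples in the other dimensions $n>5$, or any examples with more than six eigenvalues on $\D$.

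\medskip
{\bf Remark.} The preimage in $S^{2n+1}$ of the part $\sigma_3>0$ of $M_V$ is an algebraic proper Dupin hypersurface with six principal curvatures and nonzero constant mean curvature. It is not isoparametric. This should be compared with the work on Dupin hypersurfaces of constant mean curvature which are closed \cite{Du} or have further constant curvature functions \cite{CCL}.

\head{2. Lemmas}

We begin with three known results.

\begin{lemma}\label{L1} {\rm(Y. Maeda \cite{Ma})}
On a Hopf hypersurface $\mu$ is constant, and $2AJA=\mu(JA+AJ)+2J$ on $\D$.
\end{lemma}

\begin{lemma}\label{L2} {\rm(R. Takagi \cite{Ta}, M. Kimura \cite{Ki})}
A Hopf hypersurface with constant principal curvatures is an open part of a homogeneous hypersurface. The latter are the tubes over the linear subspaces and over the standard embeddings of the quadric, $\C P^1\times\C P^k$, $Gr(2,5)$ and $SO(10)/U(5)$.
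\end{lemma}

\begin{lemma}\label{L3} {\rm(H. Nakagawa, R. Takagi \cite{NT}; M. Takeuchi \cite{Tk})}
A connected complex submanifold of $\C P^n$ with parallel second fundamental form is congruent to an open part of some $X_V\subset P(V)$, where $P(V)$ is a linear subspace of $\C P^n$.
\end{lemma}

Lemma \ref{L3} is usually stated for complete submanifolds. The local form follows because such a submanifold is locally Hermitian symmetric, so Calabi's extension theorem \cite{Ca} applies.

\medskip
A dot denotes the standard bilinear product of complex vectors. Put
$$
d=n-1,\qquad c=\cot^2r .
$$
Let $P\in S^{2n+1}$ lie over a point of a Hopf hypersurface $M$, and let $N$ be the horizontal lift of $\xi$. Define
$$
x=\cos r\,P+\sin r\,N,\qquad y=\sin r\,P-\cos r\,N,\qquad \zeta=\bar y .
$$
The next lemma is a local form of the description in \cite{CR} and \cite{Bo}; see also \cite{Iv}, \cite{Ki2}.

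\begin{lemma}\label{L4}
The map $([x],[\zeta])$ is locally a submersion of $M$ onto a complex $d$-dimensional submanifold $L\subset\C P^n\times\C P^n$, on which $\zeta\cdot x=0$ and $\zeta\cdot dx=0$. The hypersurface $M$ is real analytic.

Let $g,g^*$ be the Hermitian forms induced on $L$ by the two projections, and let $\lambda_j=\cot^2\vartheta_j\in[0,\infty]$, $0\leqslant\vartheta_j\leqslant\pi/2$, be the eigenvalues of $g^*$ relative to $g$. Then $\lambda_j\ne c$, the eigenvalues of $A|_\D$ are $\cot(r\pm\vartheta_j)$, and
\begin{equation}\label{mean}
\tr A=2\cot2r+2\cot r\Big(d+(1+c)\sum_{j=1}^d\frac1{\lambda_j-c}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, if $W\in\D$ is principal with curvature $\cot(r+\vartheta)$, then $JW$ is principal with curvature $\cot(r-\vartheta)$. So $\D$ has an orthonormal basis of such pairs $W_j,JW_j$, with $0\leqslant\vartheta_j\leqslant\pi/2$ and $\vartheta_j\ne r$. On $\D$ we have $dx=\cos r-\sin r\,A$ and $dy=\sin r+\cos r\,A$. Hence $d(x,\zeta)$ sends $W_j$ and $JW_j$ to the vector
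$$
(\sin\vartheta_j\,W_j,\ \cos\vartheta_j\,\overline W_j)
$$
multiplied by $1/\sin(r+\vartheta_j)$ and by $-i/\sin(r-\vartheta_j)$, respectively. Along $J\xi$ we have $dx=i\tan r\,x$ and $dy=-i\cot r\,y$.

Thus the map has rank $2d$, its image has complex tangent spaces, and $\zeta\cdot dx=0$. For unit lifts $x,\zeta$ on $L$, the formula $[\cos r\,x+e^{i\theta}\sin r\,\bar\zeta]$ gives a regular analytic parametrization of $M$. Finally, (\ref{mean}) follows from
$$
\cot(r+\vartheta_j)+\cot(r-\vartheta_j)=2\cot r\,\frac{1+\lambda_j}{\lambda_j-c}.\qedhere
$$
\end{proof}

Let $\nu_\infty$ and $\nu_0$ be the multiplicities of $\lambda=\infty$ and $\lambda=0$. These eigenvalues correspond to the principal curvatures $\cot r$ and $-\tan r$. On an open set where $\nu_0$ and $\nu_\infty$ are constant, the mean curvature is constant if and only if
\begin{equation}\label{kappa}
\kappa=\sum_{0<\lambda_j<\infty}\frac1{\lambda_j-c}
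\end{equation}
is constant.

Replacing $\xi$ by $-\xi$ interchanges $x$ and $y$, and replaces $\lambda_j,c$ by $1/\lambda_j,1/c$. We call this operation {\em duality}. It replaces $\kappa$ by $\kappa^*=-c(m+c\kappa)$, where $m$ is the number of terms in (\ref{kappa}). Hence
\begin{equation}\label{notboth}
\text{if } m>0,\text{ then $\kappa$ and $\kappa^*$ are not both zero.}
\end{equation}

We now introduce {\em normal coordinates} at a point of $L$. Put
$$
\alpha_j=\sin\vartheta_j,\qquad\beta_j=\cos\vartheta_j,\qquad w_j=\beta_j^2=\frac{\lambda_j}{1+\lambda_j},
$$
all evaluated at that point. Use the unitary basis $x,-iW_1,\dots,-iW_d,y$, and write the nearby points of $L$ as
$$
x=(1,t,z),\qquad \zeta=(z^*,-p,1),\qquad t,p\in\C^d .
$$
Then $dz=p\cdot dt$ and $dz^*=t\cdot dp$. Define $u,q$ by
$$
t_j=\alpha_ju_j-\beta_jq_j,\qquad p_j=\beta_ju_j+\alpha_jq_j .
$$
The $u_j$ are holomorphic coordinates on $L$, and $q=O(|u|^2)$. Since $\sum dq_j\wedge du_j=\sum dp_j\wedge dt_j=0$, there is a symmetric trilinear form $C$ with
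$$
q_j=\tfrac12C(u,u,e_j)+O(|u|^3).
$$
The basis $e_j=\partial/\partial u_j$ is orthonormal for $g+g^*$ at the origin. A vector is called {\em real} if its coordinates in this basis are real. Let $E_0$ and $E_\infty$ be the eigenspaces of $\lambda=0$ and $\lambda=\infty$, and let $E'=E_\infty^\perp$.

If $X$ is a complex submanifold and $\eta$ is a conormal covector, $S(\eta)$ denotes the second fundamental form of $X$ in the direction $\eta$. It is a complex symmetric bilinear form, linear in $\eta$.

\begin{lemma}\label{L5}
Suppose that $\nu_\infty$ is constant. Then $[x]$ maps $L$ locally onto a complex submanifold $X$ of codimension $\nu_\infty+1$, and $L$ is open in the projectivized conormal bundle of $X$. At a point $[\eta]\in L$ with $|\eta|=1$, the space $E_\infty$ is vertical and $E'$ is horizontal. Moreover:

a) the finite $\lambda_j$ are the squares of the singular values of $S(\eta)$;

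b) $C(E_\infty,E_\infty,\cdot)=0$, and there is an orthonormal basis $\eta_k$ of $\eta^\perp$ such that
$$
C(u,v,e_k)=-S(\eta_k)(dt(u),dt(v))\qquad(u,v\in E',\ e_k\in E_\infty);
$$

c) $C$ vanishes on $E'$ if and only if $(\nabla S)(\eta)=0$.

Dually, if $\nu_0$ is constant, then $C(E_0,E_0,\cdot)=0$.
\end{lemma}

\begin{proof}
The first assertion follows from the rank theorem and $\zeta\cdot dx=0$. Let one prime mark the indices of $E'$ and two primes those of $E_\infty$. Then $X$ is the graph of functions $t''(t')$, $z(t')$ that vanish to second order. In the graph frames, the metrics of the tangent and conormal bundles of $X$ have no linear terms at the origin. So $S$ and $\nabla S$ are given there by the second and third derivatives of these functions, and the horizontal space is $dp''=0$. We take $\eta=dz$ and $\eta_k=dt''_k$.

Now $t''=-q''$, which gives b). On the slice $p''=u''=0$ we have
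$$
\frac{\partial z}{\partial t_j}=p_j=\frac{\beta_j}{\alpha_j}t_j+\frac{q_j}{\alpha_j}\qquad(e_j\in E'),
$$
which gives a) and c).
\end{proof}

Conversely, let $X$ be any complex submanifold. By \cite{CR}, the tube of radius $r$ over $X$ is immersed exactly at the unit normals for which $\cot r$ is not a singular value of $S$. There it is a Hopf hypersurface, with $\mu=2\cot2r$ for the inward normal, and Lemma \ref{L5} describes its $\lambda_j$.

The main local tool is the next formula. It contains no derivatives of $C$, a feature also exploited by A. Ros \cite{Ro} for K\"ahler submanifolds.

\begin{lemma}\label{L6}
Let $0<\lambda<\infty$ be an eigenvalue of constant multiplicity near the origin. Let $E$ be its eigenspace at the origin, and let $w=\lambda(0)/(1+\lambda(0))$. Then
\begin{equation}\label{first}
C(u,v,v')=\gamma(u)\,v\cdot v'\quad(v,v'\in E),\qquad \gamma=\sqrt{w(1-w)}\ \partial\log\lambda .
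\end{equation}
For every real unit vector $v\in E$ and every $u$,
\begin{multline}\label{second}
\partial\bar\partial\log\lambda\,(u,\bar u)=\sum_k(1-2w_k)|u_k|^2+2(1-2w)|u\cdot v|^2\\
+2\sum_{e_j\notin E}\frac{|C(u,v,e_j)|^2}{w-w_j}.
\end{multline}
\end{lemma}

\begin{proof}
Up to terms of third order in $u$, the Fubini--Study metric gives
$$
g=(1-|t|^2)|dt|^2-|\bar t\cdot dt|^2+|p\cdot dt|^2 .
$$
The same formula with $t$ and $p$ interchanged gives $g^*$. Put $B=(1-w)g^*-wg$, and let a subscript denote the homogeneous part of given degree in $u$. With $C_j=C(u,v,e_j)$,
$$
B_0(v)=\sum(w_j-w)|v_j|^2,\qquad B_1(v)=-g_1(v)=2\sum\alpha_j\beta_j\re(\bar v_jC_j).
$$
Let square brackets denote the part of bidegree $(1,1)$ in $u$. For a real unit vector $v\in E$,
\begin{multline*}
[B_2(v)]=\sum_j(1-w-w_j)|C_j|^2\\
+w(1-w)\Big(\sum_k(1-2w_k)|u_k|^2+2(1-2w)|u\cdot v|^2\Big).
\end{multline*}

Put $\delta=\lambda/\lambda(0)-1$. The form $B-w\delta g=(1-w)(g^*-\lambda g)$ has nullity $\dim E$ at every point, and it is nondegenerate on $E^\perp$. So its Schur complement on $E$ vanishes identically.

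In degree one this says $B_1|_E=w(1-w)\delta_1|\cdot|^2$. Applying it to $u$ and $iu$ gives (\ref{first}), with $\delta_1=2\re\gamma/\sqrt{w(1-w)}$. In degree two it says
$$
w(1-w)\delta_2=B_2(v)-w\delta_1g_1(v)-\sum_{e_j\notin E}\frac{|B_1(v,e_j)|^2}{w_j-w}.
$$
Here
$$
[-w\delta_1g_1(v)]=2w|\gamma|^2,\qquad
\big[|B_1(v,e_j)|^2\big]=\big(w_j(1-w_j)+w(1-w)\big)|C_j|^2 .
$$
For $e_j\notin E$, the total coefficient of $|C_j|^2$ on the right is therefore $2w(1-w)/(w-w_j)$. The total coefficient of $|\gamma|^2$ is $(1-2w)+2w=1$. Since $[\log\lambda]=[\delta_2]-|\gamma|^2/(w(1-w))$, we obtain (\ref{second}).
\end{proof}

The last lemma is a standard computation.

\begin{lemma}\label{L7}
Let $V$ have rank $\rho\geqslant3$. Every normal vector of $X_V$ in $P(V)$ is $K$-equivalent to a normal vector $s_2\varepsilon_2+\dots+s_\rho\varepsilon_\rho$ at $[\varepsilon_1]$, with $s_j\geqslant0$. The second fundamental form in this direction has the singular values $s_2,\dots,s_\rho$, each with the same multiplicity, and its remaining singular values are zero. For $\rho=3$ these multiplicities are $a,a,b$.
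\end{lemma}

\begin{proof}
The normal space at $[\varepsilon_1]$ is the matrix block complementary to $\varepsilon_1$. The first assertion is the singular value decomposition in that block.

In the three classical series, $X_V$ is parametrized near $[\varepsilon_1]$ by
$$
(1,u/\sqrt2)^{\otimes2},\qquad(1,u)\otimes(1,v),\qquad(1,0,u)\wedge(0,1,v).
$$
In each case $X_V$ is the graph of a quadratic map in unitary affine coordinates. The component of this map along $\varepsilon_{j+1}$ is, respectively,
$$
\tfrac12u_j^2,\qquad u_jv_j,\qquad u_{2j-1}v_{2j}-u_{2j}v_{2j-1}.
$$
In the Albert algebra, the element of rank one with first row $(1,u/\sqrt2,v/\sqrt2)$, $u,v\in\C^8$, has diagonal $(1,\frac12u\cdot u,\frac12v\cdot v)$. Taking Hessians proves the lemma.
\end{proof}

\head{3. Proofs of the Theorems}

\noindent{\bf Proof of Theorem 1.}
Take $\tan r=\sqrt2$, so that $c=1/2$. By Lemma \ref{L7}, the points of the tube over $X_V$ are $K$-equivalent to
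$$
v=\frac{\varepsilon_1+\sqrt2\,(s_2\varepsilon_2+s_3\varepsilon_3)}{\sqrt3},\qquad s_2^2+s_3^2=1,\quad s_2\geqslant s_3\geqslant0 .
$$
The tube is immersed exactly where $s_2>s_3$. The squared singular values of $v$ are $2s_2^2/3$, $1/3$, $2s_3^2/3$. So the immersed part has image $M_V$, and it is connected. On $M_V$ the singular value $\sigma_2$ is simple. Hence the corresponding rank one summand of $v$, and with it the foot point and the normal vector, depends continuously on $v$. Thus $M_V$ is embedded.

The eigenvalues $\lambda_j$ are $s_2^2$, $s_3^2$, $0$, $\infty$, with multiplicities $a$, $a$, $b$, $a+2b+1$. The first two give four nonconstant principal curvatures. But
$$
\frac1{s_2^2-\frac12}+\frac1{s_3^2-\frac12}=0,
$$
and (\ref{mean}) becomes
$$
\tr A=-\frac1{\sqrt2}+\sqrt2\,\big((3a+3b+1)-3b\big)=\frac{6a+1}{\sqrt2}.
$$

If $3\sigma_1^2=|v|^2$ or $3\sigma_3^2=|v|^2$, then all the $\sigma_i$ are equal. So the sextic consists of $M_V$ and the orbit $\sigma_1=\sigma_2=\sigma_3$. As we approach this orbit, $s_2^2\to c$, and one of the principal curvatures $\cot(r-\vartheta_j)$ tends to infinity. \qed

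\medskip
We also verify the Remark. The preimage in the sphere has the principal curvatures of $A|_\D$ together with $\cot r$ and $-\tan r$. For $s_3>0$ these are six distinct numbers. The principal directions of the four nonconstant ones correspond to parallel transport of the normal vector along $X_V$. Since $X_V$ has parallel second fundamental form, $s_2$ and $s_3$ are constant in these directions.

\bigskip
\noindent{\bf Proof of Theorem 2.}
By analyticity we may work on a small open set, where $\nu_0=\nu_\infty=0$. Both projections of $L$ are then complex hypersurfaces with nondegenerate second fundamental form. If $n=2$, the only eigenvalue $\lambda$ is constant by (\ref{kappa}), and Lemma \ref{L2} applies. Let $n\geqslant3$.

\smallskip
{\em Step 1: polarization.} As in Calabi's work \cite{Ca}, we treat the holomorphic and antiholomorphic variables as independent. Take holomorphic lifts $x(u)$, $\zeta(u)$, with partial derivatives $x_i,\zeta_i$. Let $Z$ be the Zariski closure of the set of all $(x,\zeta,x_1,\dots,x_d,\zeta_1,\dots,\zeta_d)$. It is irreducible. Let $U\subset Z$ be the dense open set on which $x,x_1,\dots,x_d$ are independent and $\zeta,\zeta_1,\dots,\zeta_d$ are independent. Primes will denote the complex conjugate varieties and their points.

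On $Z\times Z'$ put $\Pi=x\cdot x'$, $\Pi^*=\zeta\cdot\zeta'$ and
$$
G_{ij}=\frac{x_i\cdot x_j'}{\Pi}-\frac{(x_i\cdot x')(x\cdot x_j')}{\Pi^2}.
$$
Define $G^*$ in the same way from $\zeta$. At pairs of conjugate points of $L$, these are the matrices of $g$ and $g^*$. Such pairs are Zariski dense in $Z\times Z'$, so
$$
\tr\,(G^{-1}G^*-c)^{-1}=\kappa
$$
is an identity of rational functions.

The matrix $\Pi G$ is the Schur complement of the entry $\Pi$ in $(x_i\cdot x_j')_{0\leqslant i,j\leqslant d}$, where $x_0=x$. On $U\times U'$ this larger matrix pairs the hyperplanes $\zeta^\perp$ and $\zeta'^\perp$, where $\perp$ refers to the dot product. It is therefore invertible when $\Pi^*\ne0$. Hence $G^{-1}G^*/\Pi$ is regular on the part of $U\times U'$ where $\Pi^*\ne0$.

Suppose that $U\times U'$ has a point with $\Pi=0$ and $\Pi^*\ne0$. Then $G^{-1}G^*=0$ there, so $\kappa=-d/c$, that is, $\kappa^*=0$. Dually, a point with $\Pi^*=0$ and $\Pi\ne0$ gives $\kappa=0$. By (\ref{notboth}) and duality, we may assume that $\Pi=0$ implies $\Pi^*=0$ on $U\times U'$.

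Let $\F$ be the Zariski closure of $L$. Every component of the divisor $\Pi=0$ in $\F\times\F'$ dominates both factors, since otherwise the first projection of $L$ would lie in a hyperplane. So its general point comes from $U\times U'$, and
\begin{equation}\label{inc}
x\cdot x'=0\ \Longrightarrow\ \zeta\cdot\zeta'=0\qquad\text{on }\F\times\F' .
\end{equation}
Let $Y$ be the first projection of $\F$. It is either $\C P^n$ or an irreducible hypersurface.

\smallskip
{\em Step 2: $Y\ne\C P^n$.} Suppose that $Y=\C P^n$, and fix a general $(x,\zeta)\in\F$. By (\ref{inc}), the second projection $\pi$ of $\F'$ maps the divisor $\F'_x=\{x\cdot x'=0\}$ into $\zeta^\perp$. Every positive-dimensional fibre of $\pi$ meets $\F_x'$, while $\pi(\F')$ lies in no hyperplane. So $\pi$ is generically finite.

It follows that $\dim\F=n$ and that $\pi(\F'_x)$ is the whole hyperplane $\zeta^\perp$. Thus $\zeta$ is determined by $x$, and $\F$ is the graph of a dominant rational map. By (\ref{inc}) this map sends hyperplanes into hyperplanes. By the local form of the fundamental theorem of projective geometry, it is linear: $[\zeta]=[\Omega x]$.

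Since $\zeta\cdot x=0$, the matrix $\Omega$ is skew. With $\zeta=\Omega x$, the second fundamental form $\zeta\cdot x_{ij}=-\Omega x_j\cdot x_i$ is both symmetric and skew. So it vanishes, a contradiction.

\smallskip
{\em Step 3: $Y$ is the standard quadric.} Now $\F$ is the conormal variety of the hypersurface $Y$, and its second projection is the dual hypersurface $Y^*$. Fix a general $(x,\zeta)\in L$, and let $x'$ be a general point of any component of $Y'\cap x^\perp$. Then $x'$ is a smooth point of $Y'$. Its tangent hyperplane $\zeta'$ is different from $x$, because $x^\perp$ is tangent to $Y'$ at finitely many points at most, and $n\geqslant3$.

The tangent space of the component at $x'$ is therefore $x^\perp\cap\zeta'^\perp$. By (\ref{inc}) it contains the point $\zeta$. A variety whose general tangent spaces pass through a fixed point is a cone with that vertex. Hence every component of $Y'\cap x^\perp$ is a cone with vertex $\zeta$.

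In particular $\zeta\in Y'$, so $Y^*=Y'$. Then $x^\perp$ is the tangent hyperplane of $Y'$ at $\zeta$, and the section $Y'\cap x^\perp$ has multiplicity two at $\zeta$. The multiplicity of a cone at its vertex equals its degree. So $Y$ is a quadric $x\cdot Qx=0$, with $Q$ symmetric and invertible.

The equality $Y^*=Y'$ says that $Q^{-1}$ is proportional to $\overline Q$. Thus $Q$ is a multiple of a symmetric unitary matrix, and a unitary change of coordinates makes it scalar. \qed

\bigskip
\noindent{\bf Proof of Theorem 3.}
Suppose that $M$ is not part of a homogeneous hypersurface. By analyticity and Lemma \ref{L2}, its principal curvatures are not all constant on any open set. We work on a small open set where all multiplicities are constant.

By Theorem \ref{T2}, $\nu_0+\nu_\infty>0$. Each distinct eigenvalue $0<\lambda<\infty$ gives two further distinct principal curvatures on $\D$, so there are at most two such eigenvalues. By (\ref{kappa}) there are exactly two. Denote them by $\lambda_1,\lambda_2$, their multiplicities by $m_1,m_2$, and their eigenspaces by $E_1,E_2$. From now on $w_i=\lambda_i/(1+\lambda_i)$, and $\gamma_i$ is the form (\ref{first}) for $\lambda_i$. We have
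\begin{equation}\label{rel}
\frac{m_1}{\lambda_1-c}+\frac{m_2}{\lambda_2-c}=\kappa .
\end{equation}
So $\lambda_2=f(\lambda_1)$ for a fixed M\"obius transformation $f$, and we may assume that $d\lambda_1\ne0$.

We shall prove that, up to duality, the focal submanifold $X$ has parallel second fundamental form.

\medskip
{\em Step 1: the case $m_1,m_2\geqslant2$.} For real orthonormal $v,v'\in E_i$, formula (\ref{first}) gives $\gamma_i(v)=C(v,v',v')=\gamma_i(v')\,v\cdot v'=0$. Since $\gamma_1$ and $\gamma_2$ are nonzero multiples of each other, both vanish on $E_1\oplus E_2$.

Apply (\ref{second}) with $u=v$, using first $v'$ and then $v$ as the unit vector of $E_i$. We get
\begin{equation}\label{diag}
\partial\bar\partial\log\lambda_i\,(v,\bar v)=1-2w_i,\qquad
\frac{|\gamma_i|^2_{E_\infty}}{1-w_i}-\frac{|\gamma_i|^2_{E_0}}{w_i}=1-2w_i .
\end{equation}
Let $R_\infty$ and $R_0$ be the squared norms of $\partial\lambda_1$ on $E_\infty$ and $E_0$, and put $\psi(\lambda)=\lambda^2(1-\lambda)$. The second equation, for $i=1,2$, becomes
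\begin{equation}\label{RR}
\lambda_1R_\infty-R_0=\psi(\lambda_1),\qquad
\lambda_2R_\infty-R_0=\frac{\psi(\lambda_2)}{f'(\lambda_1)^2}.
\end{equation}
In particular $R_\infty$ is a rational function of $\lambda_1$.

We claim that $R_\infty\not\equiv0$ implies $\kappa=0$. Suppose that $\kappa\ne0$, and take a fibre of $L\to X$ on which $\lambda_1$ is nonconstant. The function $T=m_1\lambda_1+m_2\lambda_2$ is then a nonconstant rational function of $\lambda_1$. By Lemma \ref{L5}\,a), there is a Hermitian matrix $H$ such that, on the fibre,
$$
T=\frac{\langle H\eta,\eta\rangle}{|\eta|^2},\qquad |\partial T|^2=\frac{|H\eta|^2}{|\eta|^2}-T^2 .
$$
Both are functions of $\lambda_1$. If $H$ had three distinct eigenvalues, they would be functionally independent. So $H$ has two eigenvalues $h_1,h_2$, and
$$
\Big(\frac{dT}{d\lambda_1}\Big)^2R_\infty=-(T-h_1)(T-h_2).
$$

This is an identity of rational functions, and we let $\lambda_1\to\infty$ in it. Then $\lambda_2$ tends to the finite limit $\ell=c+m_2/\kappa$, and $R_\infty\sim-\lambda_1^2$. Subtracting the equations (\ref{RR}) gives $\psi(\lambda_2)/f'^2=o(\lambda_1^3)$. But $\lambda_2-\ell$ has exact order $\lambda_1^{-1}$, and $f'$ has exact order $\lambda_1^{-2}$. Hence $\ell$ is a multiple root of $\psi$, that is, $f(\infty)=0$.

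Interchanging the indices gives $f(0)=\infty$. So $\lambda_1\lambda_2$ is constant and $f'=-\lambda_2/\lambda_1$. Now (\ref{RR}) gives $R_\infty=-\lambda_1^2<0$, which is impossible. The claim is proved.

Dually, $R_0\not\equiv0$ implies $\kappa^*=0$. Since $R_0+R_\infty>0$, by (\ref{notboth}) and duality we may assume that $R_0\equiv0$ and $\kappa=0$. Then $f$ is affine and decreasing, and (\ref{RR}) gives $f(1-f)=f'^2\lambda_1(1-\lambda_1)$. So $f$ interchanges $0$ and $1$:
$$
\lambda_1+\lambda_2=1 .
$$

Take real unit vectors $v_i\in E_i$. Let $C_0$ and $C_\infty$ be the squared norms of $C(v_1,v_2,\cdot)$ on $E_0$ and $E_\infty$. This linear form vanishes on $E_1\oplus E_2$, by (\ref{first}). Since $\partial\lambda_1(v_1)=0$, the first equation of (\ref{diag}) gives
$$
\partial\bar\partial\log\lambda_2\,(v_1,\bar v_1)=-\frac{\lambda_1}{\lambda_2}(1-2w_1).
$$
By (\ref{second}), the same quantity equals $1-2w_1+2C_0/w_2-2C_\infty/(1-w_2)$. Using $1-2w_1=\lambda_2/(1+\lambda_1)$, we find
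$$
\frac{C_0}{\lambda_2}-C_\infty=-\frac1{2(1+\lambda_1)(1+\lambda_2)} .
$$
The same holds with the indices interchanged, so $C_0=0$. Together with $R_0=0$ and $C(E_0,E_0,\cdot)=0$, this shows that $C$ vanishes on $E'=E_0\oplus E_1\oplus E_2$. By Lemma \ref{L5}\,c), $\nabla S=0$.

\medskip
In the remaining case we number the eigenvalues so that $m_1=1$.

\medskip
{\em Step 2: if $m_1=1$ and $\nu_\infty>0$, then $\kappa=0$.} Fix a point of $X$. The fibre of $L$ over it is open in the projective space $\C P^{\nu_\infty}$ of conormal directions $[\eta]$.

First, $\lambda_1$ is not constant on any open part of this fibre. Otherwise the characteristic polynomial of $\overline{S(\eta)}S(\eta)/|\eta|^2$ would be constant on all of $\C P^{\nu_\infty}$, by analyticity. The eigenlines of the simple eigenvalue $\lambda_1$ would form a complex line bundle $\mathcal E$. The function $S(\eta)(v,v)$, $v\in\mathcal E$, would then trivialize $\mathcal O(-1)\otimes\mathcal E^2$, whose first Chern class is odd.

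Now replace $\bar\eta$ by an independent variable $\eta'$. The coefficients of the characteristic polynomial become rational functions on $\C P^{\nu_\infty}\times\C P^{\nu_\infty}$. Their poles lie on the irreducible divisor $\Delta=\{\eta\cdot\eta'=0\}$.

Suppose that $m_2\geqslant2$. The nonzero roots $\lambda_1,\lambda_2$ have different multiplicities, so each is a rational function. The functions $(\eta\cdot\eta')\lambda_i$ have bidegree $(1,1)$ and are integral over the polynomial ring. Hence they are bilinear forms. Since the $\lambda_i$ are nonconstant, both have a pole along $\Delta$, and (\ref{rel}) gives $\kappa=0$.

Suppose that $m_2=1$ and $\kappa\ne0$. By (\ref{rel}), $\lambda_1\lambda_2$ is an affine function of $\lambda_1+\lambda_2$, so it has at most a simple pole along $\Delta$. The quadratic forms $S(\eta)$ have rank at most two. By Bertini's theorem, either they all involve the same two variables, or they have a common linear factor. In the first case $\lambda_1\lambda_2$ is the squared modulus of a $2\times2$ determinant divided by $|\eta|^4$, and it has a double pole. So, in unitary coordinates $(\tau,\hat\tau)$ on the tangent space of $X$,
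$$
S(\eta)=\tau\big(l(\eta)\,\tau+2R(\eta)\cdot\hat\tau\big),
$$
where $l$ and $R$ are linear in $\eta$. Then
$$
\lambda_1+\lambda_2=\frac{|l(\eta)|^2+2|R(\eta)|^2}{|\eta|^2},\qquad
\lambda_1\lambda_2=\frac{|R(\eta)|^4}{|\eta|^4}.
$$
The bound on the pole forces $|R(\eta)|/|\eta|$ to be a positive constant. Since $\lambda_1$ is nonconstant on the fibre, $l\ne0$ and $\lambda f(\lambda)$ is constant. Hence $\lambda_1\lambda_2$ is constant on $L$.

Choose $[\eta]\in L$ in the fibre so that $l$ does not vanish on $\eta^\perp$. Let $e_1,e_2$ be the basis vectors spanning $E_1,E_2$. Add the formulas (\ref{second}) for $\lambda_1$ and $\lambda_2$. The left side is zero, and the terms with $C(u,e_1,e_2)$ cancel. Take $u=u^1+u^0$ with $u^1\in E_1\oplus E_2$ and $u^0\in E_0$. Since $C(E_0,E_0,\cdot)=0$, mixed terms in $u^1,u^0$ can come only from
$$
\sum_{i=1}^2\sum_{e_k\in E_\infty}\frac{|C(u,e_i,e_k)|^2}{1-w_i}
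=\sum_k\big|\,l(\eta_k)\,\tau(dt(u^1))+R(\eta_k)\cdot\hat\tau(dt(u^0))\big|^2 .
$$
This equality follows from Lemma \ref{L5}\,b). Indeed, $R(\eta_k)$ is orthogonal to $R(\eta)$, so the forms $R(\eta_k)\cdot\hat\tau$ vanish on $dt(E_1\oplus E_2)$, while $\tau$ has norm one on that space and vanishes on $dt(E_0)$. The forms $R(\eta_k)\cdot\hat\tau$ are linearly independent on $dt(E_0)$. So the mixed terms vanish only if $l(\eta_k)=0$ for all $k$, contrary to the choice of $\eta$. This completes Step 2.

\medskip
{\em Step 3: the case $m_1=1$.} By Step 2, its dual, and (\ref{notboth}), exactly one of $\nu_0,\nu_\infty$ is positive. By duality we may assume that $\nu_0=0$, $\nu_\infty>0$ and $\kappa=0$. Then
\begin{equation}\label{aff}
m_2\lambda_1+\lambda_2=(m_2+1)c .
\end{equation}

Let $m_2\geqslant2$. By Step 2 the functions $H_i=|\eta|^2\lambda_i$ are Hermitian forms, and $H_1H_2^{m_2}=|\det S(\eta)|^2$. Unique factorization gives $H_i=|l_i(\eta)|^2$ with $l_i$ linear. By (\ref{aff}), $X$ has codimension two, and $l_1,l_2$ are orthogonal and have constant norms.

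As factors of $\det S$, the $l_i$ span holomorphic line subbundles of the normal bundle. An orthogonal holomorphic splitting is parallel. Hence the $\lambda_i$ are constant in horizontal directions, and $\gamma_1,\gamma_2$ vanish on $E'=E_1\oplus E_2$. By (\ref{first}), $C$ vanishes on $E'$. So $\nabla S=0$.

Let $m_2=1$. Then $X$ is a surface, and (\ref{aff}) says that
\begin{equation}\label{conf}
|S(\eta)|^2=2c\,|\eta|^2
\end{equation}
for all conormal covectors. By the Codazzi equation, $\nabla S$ is a symmetric cubic form with no $(0,1)$ part. Differentiating the polarized form of (\ref{conf}) shows that all the forms $(\nabla_kS)(\eta)$ are orthogonal to the image of $S$.

Suppose that $\nabla S\ne0$ at some point. The image of $S$ has dimension at least two, and binary quadratic forms make up a space of dimension three. So $X$ has codimension two, and all the $(\nabla_kS)(\eta)$ are multiples of one quadratic form. A binary cubic with proportional partial derivatives is a cube. So in suitable unitary coordinates this quadratic form is $t_1^2$, and $\nabla_2S=0$. Thus $X$ is a graph
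$$
z_1=\sqrt c\;t_1t_2+O(|t|^3),\qquad z_2=\sqrt{c/2}\;t_2^2+O(|t|^3).
$$
Let $\eta$ be the conormal covector given by the first equation. Along either coordinate axis, up to terms of third order, $|\eta|^2=1+(1+c)|t|^2$ and the metric of $X$ is diagonal. Its determinant is $1-(3-c)|t_1|^2$ on the first axis and $1-(3-3c)|t_2|^2$ on the second. The coefficients of $|t_1|^2$ and $|t_2|^2$ in (\ref{conf}) now give
$$
|(\nabla_1S)(\eta)|^2=4c(c-1),\qquad |(\nabla_2S)(\eta)|^2=4c(2c-1).
$$
The second equation forces $c=1/2$, and then the first is impossible. Hence $\nabla S=0$.

\medskip
{\em Step 4: conclusion.} By Lemma \ref{L3}, $X$ is an open part of some $X_V\subset P(V)\subset\C P^n$. If $V$ has rank at most two, then $X_V$ is one of the varieties of Lemma \ref{L2}, and $S(\eta)$ has at most one nonzero singular value. By Lemma \ref{L7}, $V$ therefore has rank three, $m_1=m_2=a$, and $\{\lambda_1,\lambda_2\}=\{s_2^2,s_3^2\}$.

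If $P(V)\ne\C P^n$, then $s_2$ and $s_3$ vary independently on the unit normal sphere, contrary to (\ref{rel}). So $P(V)=\C P^n$ and $\lambda_1+\lambda_2=1$. Now (\ref{rel}) reads
$$
\kappa=\frac{a(1-2c)}{\lambda_1\lambda_2-c+c^2}.
$$
Since $\lambda_1\lambda_2$ is not constant, $c=1/2$. Thus an open part of $M$ lies in $M_V$.

By analyticity all of $M$ lies in the sextic of Theorem \ref{T1}. The orbit $\sigma_1=\sigma_2=\sigma_3$ has dimension less than $2n-1$, and $|A|\to\infty$ as points of $M_V$ approach it. So $M$ does not meet this orbit, and $M$ is an open part of $M_V$. \qed

\begin{thebibliography}{99}
\bibitem{Bo} A.A. Borisenko, {\em On the global structure of Hopf hypersurfaces in a complex space form}, Illinois J. Math. 45 (2001), 265--277; arXiv:0803.3943.
\bibitem{Ca} E. Calabi, {\em Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.
\bibitem{CR} T.E. Cecil, P.J. Ryan, {\em Focal sets and real hypersurfaces in complex projective space}, Trans. Amer. Math. Soc. 269 (1982), 481--499.
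\bibitem{CCL} X. Cheng, Y. Chen, T. Li, {\em Local rigidity of constant mean curvature hypersurfaces in space forms (II)}, arXiv:2609.13949.
\bibitem{Du} {\em Closed proper Dupin hypersurfaces in spheres with constant mean curvature}, preprint, arXiv:2612.32003.
\bibitem{DDV} J.C. D\'{\i}az-Ramos, M. Dom\'{\i}nguez-V\'azquez, C. Vidal-Casti\~neira, {\em Strongly 2-Hopf hypersurfaces in complex projective and hyperbolic planes}, arXiv:1609.01978.
\bibitem{Ge} J. Ge, {\em On submanifolds whose tubular hypersurfaces have constant mean curvatures}, arXiv:1109.6835.
\bibitem{Hs} W.-Y. Hsiang, {\em Remarks on closed minimal submanifolds in the standard Riemannian $m$-sphere}, J. Differential Geom. 1 (1967), 257--267.
\bibitem{Iv} T.A. Ivey, {\em A d'Alembert formula for Hopf hypersurfaces}, Results Math. 60 (2011), 293--309.
\bibitem{Ki} M. Kimura, {\em Real hypersurfaces and complex submanifolds in complex projective space}, Trans. Amer. Math. Soc. 296 (1986), 137--149.
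\bibitem{Ki2} M. Kimura, {\em Hopf hypersurfaces in complex projective space and half-dimensional totally complex submanifolds in complex 2-plane Grassmannian I}, Differential Geom. Appl. 35 (2014).
\bibitem{Lo} O. Loos, {\em Bounded symmetric domains and Jordan pairs}, Lecture notes, University of California, Irvine, 1977.
\bibitem{Ma} Y. Maeda, {\em On real hypersurfaces of a complex projective space}, J. Math. Soc. Japan 28 (1976), 529--540.
\bibitem{Mi} V. Miquel, {\em Compact Hopf hypersurfaces of constant mean curvature in complex space forms}, Ann. Global Anal. Geom. 12 (1994), 211--218.
\bibitem{NT} H. Nakagawa, R. Takagi, {\em On locally symmetric Kaehler submanifolds in a complex projective space}, J. Math. Soc. Japan 28 (1976), 638--667.
\bibitem{Ro} A. Ros, {\em A characterization of seven compact Kaehler submanifolds by holomorphic pinching}, Ann. of Math. 121 (1985), 377--382.
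\bibitem{Ta} R. Takagi, {\em On homogeneous real hypersurfaces in a complex projective space}, Osaka J. Math. 10 (1973), 495--506.
\bibitem{Tk} M. Takeuchi, {\em Parallel projective manifolds and symmetric bounded domains}, Osaka J. Math. 21 (1984), 507--544.
\bibitem{Wa} X. Wang, {\em An integral formula in K\"ahler geometry with applications}, arXiv:1408.2624.
\bibitem{Za} F.L. Zak, {\em Tangents and secants of algebraic varieties}, Transl. Math. Monographs 127, Amer. Math. Soc., 1993.
\end{thebibliography}

\medskip
\noindent{\em Correction to the abstract.} The words ``if and only if $n\leqslant4$'' overstate what is proved. They should read: ``for $n\leqslant4$, but not for $n=5,8,11,\dots$''. The other dimensions are left open, as stated after the Corollary.
\end{document}
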